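\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title{Dented polyhedra and a minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Connelly and Schlenker showed that a convex polyhedron remains infinitesimally rigid when it is dented at one edge, or at two edges with a common vertex. We deduce this from a minimum principle for the distances to that vertex, which rests on one summation by parts. The proof applies whether the common vertex lies on the edges which are removed or on those which replace them. The same identity gives their theorem on suspensions.
\end{abstract}

\section{Dents and infinitesimal rigidity}

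\paragraph{Background.}

A \emph{flex} of a triangulated surface in $\R^3$ assigns a vector $u(p)$ to each vertex $p$, so that
$$ (p-q)\cdot(u(p)-u(q))=0 \quad\text{for every edge } pq~. $$
It is \emph{trivial} if $u(x)=y\times x+t$ for some fixed $y,t\in\R^3$. The surface is \emph{infinitesimally rigid} if all its flexes are trivial. We call a surface \emph{strongly convex} if it bounds a convex polytope and its triangles are exactly the facets of that polytope. Dehn \cite{De} proved that such surfaces are infinitesimally rigid.

Connelly and Schlenker \cite{CS} asked whether this remains true for every polyhedron which has its vertices in convex position and can be cut into convex pieces without new vertices. Their main theorem concerns the following construction.

\paragraph{Dents.}

\begin{defi}
Let $P$ be strongly convex, and let $abc$ and $abd$ be adjacent faces. To \emph{dent} $P$ at $ab$ is to replace these faces by $acd$ and $bcd$. We call $ab$ the \emph{removed edge} and $cd$ the \emph{new edge}. Several edges can be dented together if no two of them lie in a common face.
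\end{defi}

As in \cite{CS}, the result $Q$ is required to be a polyhedral surface. We only use that the new edges are distinct from each other and from the edges of $P$, so that $Q$ is a simplicial sphere.

\paragraph{Rigidity of dented surfaces.}

Theorem 1.4 of \cite{CS} states that $Q$ is infinitesimally rigid if there is one dent, or if there are two dents at edges with a common vertex. According to the definition given there, these are the removed edges. The later papers \cite{Sc,IS} quote the result with the common vertex on the new edges. The proof in \cite{CS} fits this second reading: it allows three non-convex vertices, while the first reading can produce four. We prove both.

\begin{thm}\label{tm:dent}
Let $Q$ be obtained by denting a strongly convex surface $P$, and let $O$ be a vertex. Suppose that either
\begin{enumerate}[(a)]
\item all the new edges contain $O$, or
\item there are two dents, and both removed edges contain $O$.
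\end{enumerate}
Then $Q$ is infinitesimally rigid.
\end{thm}

The number of dents in (a) is arbitrary, so this case includes a single dent, as well as Dehn's theorem. The proof is in Section 2.

\paragraph{Earlier arguments.}

The proof in \cite{CS} refines Cauchy's count of sign changes, which is based on deformations of spherical polygons and on Euler's formula. Pak's short proof of Dehn's theorem \cite{Pa} is also a count using Euler's formula. Schlenker \cite{Sc} treated all polyhedra with vertices in convex position which are star-shaped from a vertex, and this includes case (a). He sends that vertex to infinity by a projective map and uses Izmestiev's computation of the Hessian of the Hilbert--Einstein function of a convex cap \cite{Iz}. Izmestiev and Schlenker \cite{IS} went further, assuming that both the polyhedron and its complement in a convex polyhedron can be triangulated without new vertices. None of these tools is needed below, and neither is Dehn's theorem.

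Our starting point is nevertheless classical. The vertical component of a flex of a convex cap obeys a maximum principle; see Pogorelov \cite{Po} and, for a polyhedral proof through Cauchy's lemma, Fillastre \cite{Fi}. Lemma \ref{lm:min} is this principle with the point at infinity brought back to $O$, and the idea of working from a vertex comes from \cite{Sc}. The weights in Lemma \ref{lm:local} are those of Lov\'asz's matrix of a polytope \cite{Lo}, and a matrix of this kind underlies the proof of Dehn's theorem in \cite{BI}. What we add is the direct derivation of Lemma \ref{lm:local}, and the comparison with a linear form which settles case (b).

\paragraph{Suspensions.}

The \emph{suspension} with poles $N,S$ and equator $q_1,\dots,q_k$ has as faces the triangles $Nq_jq_{j+1}$ and $Sq_jq_{j+1}$, with indices taken modulo $k$. The second result of \cite{CS} concerns suspensions which decompose along their axis.

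\begin{thm}\label{tm:susp}
Suppose that no vertex of a suspension lies in the convex hull of the others, and that the tetrahedra $NSq_jq_{j+1}$ are non-degenerate and surround the segment $NS$ without overlapping. Then the suspension is infinitesimally rigid.
\end{thm}

We derive it in Section 3 from the identity used for Theorem \ref{tm:dent}.

\section{Rigidity from a minimum principle}

\paragraph{Outline.}

Take $O$ as the origin. The \emph{radial function} of a flex $u$ of $Q$ is defined on the vertices by
$$ f(x)=x\cdot u(x)~. $$
When $u(O)=0$, it is the first-order variation of half the squared distance to $O$, and our aim is to show that it vanishes. Radial functions form a vector space. It contains the linear forms, which come from translations.

Let $B$ be the set of neighbours of $O$ in $P$ or in $Q$. Call a vertex \emph{inner} if it is not in $B\cup\{O\}$. Call an edge of $Q$ \emph{intact} if both faces of $Q$ containing it are faces of $P$. Two facts hold in both cases of the theorem.
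\begin{itemize}
\item All edges at an inner vertex are intact, because the four vertices of each dent lie in $B\cup\{O\}$.
\item If a face of $Q$ does not contain $O$, neither does its plane. Indeed, either it is a face of $P$, or it spans with $O$ the tetrahedron cut off by a dent.
\end{itemize}

The first lemma is local, and the second follows from it.

\begin{lemma}\label{lm:local}
Let $p\neq O$ be a vertex not adjacent to $O$ in $Q$, with neighbours $q_1,\dots,q_k$. There are numbers $\omega_j$, positive whenever $pq_j$ is intact, such that every radial function with $f(p)=0$ satisfies
\begin{equation}\label{eq:sum}
\sum_j \omega_j f(q_j)=0~.
\end{equation}
In particular, if $f\geq 0$ and $f$ vanishes at an inner vertex, then it vanishes at all the neighbours of that vertex.
\end{lemma}

\begin{lemma}\label{lm:min}
A radial function which is non-negative on $B$ is non-negative at every vertex.
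\end{lemma}

\paragraph{Proof of the local lemma.}

Orient $Q$ so that the faces it shares with $P$ have their outward orientation, and number the $q_j$ so that the faces $F_j=pq_jq_{j+1}$ are positively oriented. Write the plane of $F_j$ as $n_j\cdot x=1$. The vector $n_j-n_{j-1}$ is orthogonal to $p$ and to $q_j$, so we can define $\omega_j$ by
\begin{equation}\label{eq:omega}
n_j-n_{j-1}=\omega_j\; p\times q_j~.
\end{equation}
The scalar product with $q_{j+1}$ gives
\begin{equation}\label{eq:sign}
1-n_{j-1}\cdot q_{j+1}=\omega_j\det(p,q_j,q_{j+1})~.
\end{equation}
If $pq_j$ is intact, then the left-hand side and the determinant are both positive by convexity of $P$. Hence $\omega_j>0$.

Now suppose that $f(p)=0$, that is, $u(p)\perp p$. Subtracting from $u$ an infinitesimal rotation about $O$ does not change $f$, so we may assume that $u(p)=0$. A triangle is infinitesimally rigid, so $u(x)=y_j\times(x-p)$ at the vertices of $F_j$, for some vector $y_j$. In particular $f(q_j)=-y_j\cdot(p\times q_j)$. Summing by parts,
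$$ -\sum_j\omega_jf(q_j)=\sum_j y_j\cdot(n_j-n_{j-1})=\sum_j (y_{j-1}-y_j)\cdot n_{j-1}~. $$
The rotations $y_{j-1}$ and $y_j$ give the same velocity to $q_j$. Their difference is therefore parallel to $q_j-p$, which is orthogonal to $n_{j-1}$. So every term of the last sum is zero. \qed

\paragraph{Proof of the minimum principle.}

Since $O$ is a vertex of a convex polytope, some linear form $h$ is positive at all the other vertices. Let $m$ be the minimum of $f/h$ over those vertices, and suppose that $m<0$. The radial function $f-mh$ is non-negative, is positive on $B$, and vanishes at some inner vertex. Follow a path in $Q$ from that vertex to $B$. By Lemma \ref{lm:local}, $f-mh$ remains zero up to and including the first vertex of the path in $B$, a contradiction. \qed

\paragraph{Proof of Theorem \ref{tm:dent}.}

Let $u$ be a flex of $Q$, translated so that $u(O)=0$. Then $f$ vanishes at the neighbours of $O$ in $Q$.

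It suffices to show that $f=0$ on $B$. Indeed, Lemma \ref{lm:min} applied to $\pm f$ then gives $f=0$ everywhere. For each face $F$ not containing $O$, the tetrahedron spanned by $O$ and $F$ thus keeps its six edge lengths to first order, so $u(x)=y_F\times x$ at its vertices for some $y_F$. Two such faces with a common edge have the same $y_F$, because the ends of that edge are linearly independent. These faces form a disc containing all the vertices except $O$, so $u$ is trivial.

\medskip\noindent\emph{Case (a).}
Every point of $B$ is a neighbour of $O$ in $Q$, so there is nothing left to prove.

\medskip\noindent\emph{Case (b).}
Let $Oa$ and $Ob$ be the removed edges, and $cd$ and $c'd'$ the corresponding new edges. We know that $f=0$ on $B\setminus\{a,b\}$. Suppose that $f(a)$ and $f(b)$ are not both zero.

The rays from $O$ through $B$ meet the plane $h=1$ in the vertices of a strictly convex polygon. In this polygon $a$ and $b$ are not consecutive, and they are cut off by the distinct diagonals $cd$ and $c'd'$. Choose a linear form $\lambda$ which is positive at $a$, zero at $c,d$, and negative on the rest of $B$. Choose $\mu$ in the same way for $b,c',d'$. The segment $ab$ meets the plane $\lambda=0$ at a positive combination of $c$ and $d$, where $\mu<0$. Moving slightly towards $b$, we find a point
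$$ x=(1-s)a+sb~,\qquad 0<s<1~,\qquad \lambda(x)<0~,\quad \mu(x)<0~. $$
Changing the sign of $u$ if necessary, we have $(1-s)f(a)+sf(b)\geq 0$. Then $f(a)$ or $f(b)$ is positive, and by symmetry we may assume that $f(a)>0$.

Scale $\lambda$ so that $\lambda(a)=f(a)$, and consider the radial function $g=f-\lambda$. It vanishes at $a,c,d$ and is positive on the rest of $B$. This is clear except at $b$, where
$$ s\,g(b)=(1-s)g(a)+s\,g(b)=(1-s)f(a)+sf(b)-\lambda(x)>0~. $$
By Lemma \ref{lm:min}, $g\geq 0$ everywhere. All the edges of $Q$ at $a$ are intact except $ac$ and $ad$, and $g(c)=g(d)=0$. So \eqref{eq:sum} shows that $g$ vanishes at all the neighbours of $a$ in $Q$.

Finally, take a simple path in $Q$ from $a$ to $O$ which avoids $c$ and $d$. It exists because deleting two vertices does not disconnect a simplicial sphere: a path can be diverted along the link of one, and then along what remains of the link of the other. After leaving $a$, this path passes only through inner vertices until it reaches a point of $B\setminus\{a,c,d\}$. By Lemma \ref{lm:local}, $g$ vanishes all along the way and at that point, a contradiction. \qed

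\section{The same identity for suspensions}

We now prove Theorem \ref{tm:susp}. Take $N$ as the origin, and number the equator so that $\det(S,q_j,q_{j+1})>0$ for all $j$. Let $h$ be a linear form which is positive at the vertices other than $N$. Define $n_j$ and $\omega_j$ by \eqref{eq:omega} with $p=S$. Equations \eqref{eq:sum} and \eqref{eq:sign} still hold, since they only require that the planes of the faces at $p$ miss the origin.

\begin{lemma}\label{lm:pos}
The number $\Lambda=\sum_j\omega_jh(q_j)$ is positive.
\end{lemma}

\begin{proof}
We use induction on $k$, deleting the end of a non-convex edge as in \cite[Section 3]{CS}. The $\omega_j$ are not all zero, since otherwise the equator would surround $S$ in a plane and $S$ would lie in its convex hull. So there is nothing to prove unless some $\omega_j$ is negative. In that case $n_{j-1}\cdot q_{j+1}>1$ by \eqref{eq:sign}.

Consider the linear relation, unique up to scale,
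$$ \alpha q_{j-1}+\beta q_{j+1}+\gamma S+\delta q_j=0~, $$
where $\alpha=\det(S,q_j,q_{j+1})>0$, $\beta=\det(S,q_{j-1},q_j)>0$ and $\delta=-\det(S,q_{j-1},q_{j+1})$. Its scalar product with $n_{j-1}$ gives $\alpha+\beta+\gamma+\delta<0$. It is therefore an affine dependence between five vertices, with positive coefficients at $q_{j-1}$, $q_{j+1}$ and $N$. An affine dependence between points in convex position has at least two negative coefficients, so $\gamma<0$ and $\delta<0$.

Since $\delta<0$, we have $k\geq4$, and deleting $q_j$ leaves a suspension satisfying the same hypotheses. Let $\omega'_i$ and $\Lambda'$ be its weights and its sum. By \eqref{eq:omega}, both $\sum\omega_iq_i$ and $\sum\omega'_iq_i$ are parallel to $S$. Their difference is a combination of $q_{j-1},q_j,q_{j+1}$ with coefficient $\omega_j$ at $q_j$. By the relation above it equals $-(\omega_j\gamma/\delta)S$, a positive multiple of $S$. Hence $\Lambda>\Lambda'>0$.
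\end{proof}

Let $u$ be a flex with $u(N)=0$, so that $f(q_j)=0$ for all $j$. Applying \eqref{eq:sum} to $h(S)f-f(S)h$ gives $f(S)\Lambda=0$. Thus $f=0$ at every vertex, and $u$ is trivial by the argument with tetrahedra in the proof of Theorem \ref{tm:dent}. \qed

\end{document}
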